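\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\crg}{cr}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}

\title{A short proof of the structure theorem\\ for crossing-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $c$-crossing-critical if it is minimal with crossing number at least~$c$. Dvo\v r\'ak, Hlin\v en\'y and Mohar proved that, for fixed $c$, the $2$-connected $c$-crossing-critical graphs are exactly those that arise from finitely many of them by repeatedly copying bounded pieces of narrow bands or fans. We give a short proof of this theorem in its full form. The bands and fans are read off from a breadth-first tree, without path decompositions, semigroups, or the theorem that critical graphs have bounded path-width. That copying and deleting pieces preserve criticality follows from one replacement rule for words of tiles.
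\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crg(G)$ of a graph $G$ is the least number of edge crossings in a drawing of $G$ in the plane. In a dense graph, counting edges already shows that this number is large. To see what makes it large in a sparse graph, one studies the minimal examples.

\begin{definition}[crossing-critical]
A graph $G$ is \emph{$c$-crossing-critical} if $\crg(G)\ge c$ and all its proper subgraphs have crossing number below $c$. If also $\crg(G)=c_0$, it is \emph{$(c,c_0)$-crossing-critical}.
\end{definition}

Kuratowski's theorem settles the case $c=1$. For larger $c$, \v Sir\'a\v n~\cite{Siran} and Kochol~\cite{Kochol} found infinite families that do not come from subdividing edges. Kochol's graphs are long bands of planar tiles, closed up with a twist. Bokal, Oporowski, Richter and Salazar~\cite{BORS} determined the possible tiles for $c=2$. For large $c$ the degrees are unbounded~\cite{DM,BDHLMW}, because a band can collapse to a fan whose tiles share a vertex. There are also general restrictions: Richter and Thomassen~\cite{RT} bounded $c_0$ in terms of $c$ (see~\cite{CGHMW} for a recent improvement), Hlin\v en\'y~\cite{Hl} bounded the path-width, and Hern\'andez-V\'elez, Salazar and Thomas~\cite{HST} excluded deeply nested cycles from optimal drawings.

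Building on these restrictions, Dvo\v r\'ak, Hlin\v en\'y and Mohar~\cite{DHM} described the $2$-connected $c$-crossing-critical graphs for every $c$. Informally, they proved the following.
\begin{enumerate}[(S1)]
\item Every optimal drawing of a large critical graph contains a long crossing-free band or fan made of small tiles.
\item A suitably repeated piece of the band or fan can be deleted, and the graph stays critical.
\item A suitably repeated piece can be inserted once more, and the graph stays critical.
\end{enumerate}
Together these say that the critical graphs are exactly those generated from finitely many by bounded expansions. We give a new proof of the precise statement, Theorem~5.4 of the extended version of~\cite{DHM}, with the same expansion operations (Theorem~\ref{thm:main}). We know of no earlier proof other than the original one. Bokal et al.~\cite{BDHLMW} have a separate argument that finds a fan at a vertex of large degree, and it too relies on bounded path-width.

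The original proof of (S1) starts from Hlin\v en\'y's theorem and makes a path decomposition linked and framed. It then encodes properties of the drawn bags in a finite semigroup, applies Simon's factorization theorem~\cite{Simon}, and recovers a geometric band from the bags. We avoid all these steps by working with closed curves from the start. The barycentric subdivision of the drawing has bounded radius, so the fundamental cycles of a breadth-first tree are short. Few of them can be both nested and edge-disjoint. This alone yields a long nested sequence with small gaps (Lemma~\ref{lem:chain}), and the band or fan is visible in that sequence. The only result on crossing-critical graphs that we assume is the theorem on nested cycles from~\cite{HST}, which~\cite{DHM} uses as well.

For (S2) and (S3), the original proof has separate case analyses of where a drawing twists the band. We replace them by one rule: a word of tiles can be exchanged for any word that contains all its letters (Lemma~\ref{lem:word}). Both (S2) and (S3) then come down to comparing the words $xyzxy$ and $xyxzxy$.

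Several ingredients are not new. The definitions come from~\cite{DHM}. So do Lemmas~\ref{lem:flat}, \ref{lem:sash}, \ref{lem:reroute} and~\ref{lem:neck}, which are versions of Lemmas 4.7, 2.9, 4.1 and 4.4 there and are proved here in full. The idea of performing two replacements around a twist is also theirs. Using a shallow spanning tree together with its dual tree is classical~\cite{LT,RS}, and a chain of short nested cycles is made to intersect uniformly in~\cite{HST}.

\subsection*{Paper organization}
Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:bands} proves (S1), and Section~\ref{sec:surgery} proves (S2) and (S3). The theorem is stated and deduced in Section~\ref{sec:main}, and Section~\ref{sec:concl} has closing remarks.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and loopless, and may have parallel edges. For basic plane topology see~\cite{MT}.

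\subsection{Drawings and bridges}

In a drawing, edges are simple arcs and no three of them pass through one crossing. A drawing of $G$ is \emph{optimal} if it has $\crg(G)$ crossings. We add a point at infinity to the plane, work on the sphere, and identify homeomorphic drawings. The \emph{planarization} of a drawing is the plane graph obtained by turning each crossing into a vertex.

\begin{observation}\label{obs:2conn}
The planarization of an optimal drawing of a $2$-connected graph $G$ is $2$-connected.
\end{observation}
\begin{proof}
Otherwise some simple closed curve meets the drawing in one point and has parts of the drawing on both sides. As $G$ has no cut vertex, the point is a crossing. As $G$ has no cut edge, both edges at this crossing pass from one side to the other. Reflecting one side then removes the crossing.
\end{proof}

A \emph{bridge} of a cycle $C$ in $G$ is a chord of $C$, or a component of $G-V(C)$ together with its edges to $C$. Its vertices on $C$ are its \emph{attachments}. Two bridges \emph{overlap} if they have three common attachments, or if two attachments of one interlace with two of the other. We use two standard facts. Overlapping bridges drawn on the same side of an uncrossed cycle cross each other. If no two of some given bridges overlap, then we can choose for each of them a closed disc on a prescribed side of $C$, meeting $C$ exactly in its attachments, so that these discs are disjoint away from $C$.

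\subsection{Forbidden nests}

An \emph{$s$-nest} in a drawing is a sequence of edge-disjoint uncrossed cycles that bound nested closed discs, any two of the cycles meeting in the same set of $s$ vertices.

\begin{theorem}[Hern\'andez-V\'elez, Salazar and Thomas {\cite[Section~3]{HST}}]\label{thm:nest}
For every $c$ there is $d$ such that, in an optimal drawing of a $2$-connected $c$-crossing-critical graph, every $0$-, $1$- or $2$-nest has at most $d$ cycles.
\end{theorem}

\subsection{Thinning a sequence}

The following maximal choice is in the spirit of Brown's lemma~\cite{Brown} and of \cite[Lemma~4.5]{DHM}.

\begin{observation}\label{obs:thin}
Consider a family of finite sequences that includes arbitrarily long ones. Suppose that each interval $I$ of at least two terms has a value $\varphi(I)$ in a fixed finite set of integers, and that $\varphi(I)\ge\varphi(J)$ whenever $I\subseteq J$. Then there are $k$ and $L$, and arbitrarily long intervals $J$, such that $\varphi(I)=k$ for every interval $I\subseteq J$ with at least $L$ terms.
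\end{observation}
\begin{proof}
Let $k$ be the largest value taken on arbitrarily long intervals, and let $L\ge2$ exceed the length of every interval of larger value. Any $J$ with $\varphi(J)=k$ will do.
\end{proof}

\section{Long bands and fans}\label{sec:bands}

Fix positive integers $c\le c_0$. A \emph{critical drawing} is a pair $(G,\Gamma)$, where $G$ is $2$-connected and $(c,c_0)$-crossing-critical and $\Gamma$ is an optimal drawing of $G$.

\subsection{Strips, necklaces and flat tiles}

\begin{definition}[strip, shelled sash]
A \emph{strip} in a drawing of a $2$-connected graph $G$ is a closed disc $S$ containing no crossing, together with paths $P_0,\dots,P_r$ of $G$ in $S$, called \emph{rungs}, such that:
\begin{itemize}
\item $S$ is bounded by a cycle made of $P_0$, a \emph{bottom} path, $P_r$ and a \emph{top} path. The top may be a single vertex $u$. We put $U=\{u\}$ in that case and $U=\emptyset$ otherwise.
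\item Each rung joins the bottom to the top and meets them only in its ends. The rungs are disjoint outside $U$ and appear in order from left to right.
\item Edges drawn outside $S$ meet $S$ only in $P_0\cup P_r$.
\end{itemize}
The part $T_i$ between $P_{i-1}$ and $P_i$ is a \emph{tile}, and the cycle bounding it is its \emph{border}. The tile is \emph{internal} if $3\le i\le r-2$. Outside $S$, the bottom runs along a face $F_1$, and if $U=\emptyset$ then the top runs along a face $F_2$. A strip with $r\ge2$ is a \emph{shelled sash} if $U=\emptyset$ and $F_1\ne F_2$ (a \emph{band}), or if $U=\{u\}$ and $u$ is not incident with $F_1$ (a \emph{fan}).
\end{definition}

We also write $S$ and $T_i$ for the subgraphs drawn in these discs. They are $2$-connected, because $G$ is and they are bounded by uncrossed cycles.

\begin{definition}[necklace]
Let $v_0,\dots,v_r$, with $r\ge2$, be distinct vertices that lie in this order on each of two distinct faces. Arcs joining the two faces through these vertices cut the drawing into $r+1$ pieces. If the pieces $T_i$ between $v_{i-1}$ and $v_i$ contain no crossing for $1\le i\le r$, then they are the \emph{tiles} of a \emph{necklace} $S=T_1\cup\dots\cup T_r$. Its rungs are $P_i=v_i$, and $U=\emptyset$.
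\end{definition}

In both cases, the \emph{breadth} $\lambda(S)$ is the maximum number of edge-disjoint paths in $S-U$ between $P_0-U$ and $P_r-U$. The part of $S$ between two rungs has breadth at least $\lambda(S)$. A strip is \emph{weakly breadth-uniform} if each of its tiles has breadth exactly $\lambda(S)$. Two tiles have the same \emph{type} if a homeomorphism maps one to the other and respects left, right, bottom and top. We describe a strip by the word formed by the types of its tiles.

Now consider another drawing of $G$, or of a subgraph. A tile is \emph{flat} in it if its border is uncrossed and bounds a closed disc that contains only the tile, drawn as in the strip. The \emph{sign} of a flat tile records whether this disc lies to the left or to the right of the bottom path, traversed from the left rung to the right rung.

\begin{lemma}\label{lem:flat}
Let $S$ be a strip in a drawing $\Gamma$ of a $2$-connected graph $G$, and let $G'$ be $G$ or $G-e$. Let $\TT$ be a set of internal tiles that avoid $e$ and are disjoint outside $U$. If $G'$ has a drawing $\Gamma'$ in which their borders are uncrossed, then $G'$ has a drawing with no more crossings in which they are all flat.
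\end{lemma}
\begin{proof}
It suffices to make one $T\in\TT$ flat, creating no new crossing and keeping flat those tiles of $\TT$ that already are. Let $C$ be the border of $T$, with left rung $P$ and right rung $P'$. Call a bridge of $C$ in $G'$ \emph{outer} if it is not contained in $T$. Outer bridges attach only to $P\cup P'$. We claim that no two of them overlap.

Choose a rung $L$ among the first two and a rung $R$ among the last two, both avoiding $e$. An outer bridge with an attachment in $P-U$ either contains $L$, or stays between $L$ and $P$ and so is uncrossed in $\Gamma$. The same holds for $P'$ and $R$. Two overlapping outer bridges cross in $\Gamma$, and each has an attachment outside $U$. Hence one contains $L$ and the other contains $R$. But then the first attaches only to $P$ and the second only to $P'$, so they do not overlap. This proves the claim.

Draw $T$ as in $\Gamma$, and choose discs $\Delta_X$ outside it for the outer bridges $X$, as in Section~\ref{sec:prelim}. In $\Gamma'$, each $X$ lies in a closed disc bounded by $C$. Map that disc homeomorphically onto $\Delta_X$, sending each attachment to itself, and draw $X$ as its image. No new crossing appears. Every other tile of $\TT$ is $2$-connected and meets $T$ only in $U$, so it lies in a single outer bridge. If it was flat, it remains flat.
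\end{proof}

\begin{lemma}\label{lem:sash}
In a critical drawing $(G,\Gamma)$, every strip with more than $8c$ tiles is a shelled sash.
\end{lemma}
\begin{proof}
Suppose not, so both ends of every rung are incident with $F_1$. Take $e\in E(T_{4c+1})$ and a drawing of $G-e$ with fewer than $c$ crossings. Each of the lists $T_3,T_5,\dots,T_{4c-1}$ and $T_{4c+3},T_{4c+5},\dots,T_{8c-1}$ consists of $2c-1$ edge-disjoint tiles, and at most $2c-2$ edges are crossed. By Lemma~\ref{lem:flat}, we may assume that a tile $T$ of the first list and a tile $T'$ of the second are flat.

Let $S'$ be the part of the strip from the left rung $P$ of $T$ to the right rung $P'$ of $T'$. In $\Gamma$, each of $P$ and $P'$ can be closed to a simple closed curve through $F_1$. Hence $G=G_L\cup S'\cup G_R$, where $G_L\cap S'=P$, $G_R\cap S'=P'$ and $G_L\cap G_R=U$. As $T$ is flat, our drawing of $G-e$ shows $G_L$ in a disc with $P$ on its boundary. Likewise it shows $G_R$ in a disc with $P'$ on its boundary. Glue these two discs to the crossing-free disc $S'$ along $P$ and $P'$. This draws $G$ with fewer than $c$ crossings, a contradiction.
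\end{proof}

\subsection{From curves to rungs}

Let $(G,\Gamma)$ be a critical drawing with planarization $H$, and let $B$ be the barycentric subdivision of $H$. The vertices of $B$ are the vertices, edges and faces of $H$, and two are adjacent if one lies in the boundary of the other. By Observation~\ref{obs:2conn}, $B$ is a simple triangulation of the sphere.

\begin{lemma}\label{lem:radius}
The radius of $B$ is at most $\rho=2(d+c_0)+1$, where $d$ is as in Theorem~\ref{thm:nest}.
\end{lemma}
\begin{proof}
Call two faces of $H$ adjacent if they share a vertex, and let $F$ be a face at distance $j$ from a fixed face $F_0$. For $0\le i<j$, the edges between faces at distance $i$ and faces at distance $i+1$ contain a cycle separating $F_0$ from $F$. A vertex sees at most two different distances, so these $j$ cycles are disjoint, and hence nested. At most $c_0$ of them pass through a crossing, and the others form a $0$-nest. Thus $j\le d+c_0$.
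\end{proof}

\begin{definition}[sheaf]
A \emph{sheaf} with \emph{poles} $a,b\in V(B)$ is a sequence $W_1,\dots,W_\ell$ of $a$--$b$ paths of $B$, disjoint apart from the poles, that run in this order through a closed disc $\Lambda$ bounded by $W_1\cup W_\ell$. We also allow $a=b$. Then the $W_i$ are nested cycles meeting only in the pole, and $\Lambda$ is the region between $W_1$ and $W_\ell$, cut open at the pole so that it becomes a disc with two poles. The parts of $\Lambda$ between consecutive $W_i$ are the \emph{lenses}.
\end{definition}

A sheaf is \emph{clean} if $\ell\ge9$, if $\Lambda$ contains no edge $ab$ of $B$, and if no vertex of $B$ in $\Lambda$ other than a pole is a crossing or the unbounded face. Each of these at most $c_0+2$ objects lies in at most two lenses, so a long sheaf has a long clean subsheaf of consecutive paths. Edges and crossings have degrees $4$ and $8$ in $B$. Hence each pole of a clean sheaf is a face or a vertex of $G$.

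The \emph{side} $Q_a$ of a clean sheaf is $\{a\}$ if $a$ is a vertex of $G$. If $a$ is a face, then $Q_a$ is the arc of its boundary formed by the edges opposite $a$ in the triangles of $\Lambda$ at this pole. Define $Q_b$ likewise. Since $B$ is simple and $\Lambda$ has no edge $ab$, the two sides can meet in $\Lambda$ only if the poles are two distinct faces.

\begin{lemma}\label{lem:rungs}
Let $m\ge 2d+8c+2$. If a clean sheaf has disjoint sides and at least $3m+2$ paths, then $a\ne b$, and $\Lambda$ contains a shelled sash with $m$ rungs, each tile of which lies in five consecutive lenses.
\end{lemma}
\begin{proof}
Let $1\le j\le m$. Each inner vertex of $W_{3j}$ gives a connected subgraph of $H$: a vertex, an edge with its ends, or the boundary cycle of a face. This subgraph lies in the star of that vertex of $B$, and so between $W_{3j-1}$ and $W_{3j+1}$. Consecutive subgraphs intersect, the first meets $Q_a$, and the last meets $Q_b$. Their union therefore contains a path $P_j$ from $Q_a$ to $Q_b$ that meets the sides only in its ends. The paths $P_1,\dots,P_m$ are uncrossed paths of $G$ in the disc $\Lambda$, and they are disjoint apart from the poles.

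Suppose both poles are vertices of $G$. If $a=b$, the $P_j$ form a $1$-nest. If $a\ne b$, the cycles $P_j\cup P_{m+1-j}$ with $j\le m/2$ form a $2$-nest. Both contradict Theorem~\ref{thm:nest}. So we may assume that $a$ is a face. Then the $P_j$ are the rungs of a strip with its bottom in $Q_a$ and its top in $Q_b$. By Lemma~\ref{lem:sash} this strip is a shelled sash, and in particular $a\ne b$.
\end{proof}

It follows that sheaves with $a=b$ have length bounded in terms of $c$ and $c_0$.

\subsection{Finding small tiles}

Let $\GG$ be a class of critical drawings with an unbounded number of vertices. We say that $\GG$ has \emph{arbitrarily long} structures of some kind if every length is exceeded by such a structure in some member of $\GG$. The constants below may depend on $\GG$.

\begin{lemma}\label{lem:chain}
There is $w$ such that $\GG$ has arbitrarily long sheaves in which each lens has at most $w$ triangles.
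\end{lemma}
\begin{proof}
For each member of $\GG$, choose a rooted spanning tree $\tau$ of $B$ of depth at most $\rho$. The edges outside $\tau$ give a spanning tree of the dual of $B$. Root this dual tree at a triangle $t_0$ incident with the root of $\tau$. A triangle $t\ne t_0$ has at most two children. Together with its descendants it forms a disc $\Delta_t$, bounded by a fundamental cycle $C_t$ of $\tau$ with at most $2\rho+1$ edges. The \emph{size} of $\Delta_t$ is its number of triangles. Two distinct fundamental cycles are disjoint or meet in a path of $\tau$, and
\begin{equation}\label{eq:nested}
\Delta_t\supseteq\Delta_s\supseteq\Delta_{s'}\quad\text{implies}\quad C_t\cap C_{s'}\subseteq C_s .
\end{equation}
Let the \emph{height} $h(t)$ be the largest number of pairwise edge-disjoint cycles $C_s$ with all $s$ on one downward path from $t$. Heights do not increase downwards.

\emph{Heights are bounded.} Call the vertex of $C_t$ nearest to the root of $\tau$ its apex. This root is not in the interior of $\Delta_t$, so the path of $\tau$ from any vertex of $\Delta_t$ to the root meets $C_t$ and then passes through its apex. Thus along a downward path of triangles the apex can only move down $\tau$, and it takes at most $\rho+1$ values. Edge-disjoint nested fundamental cycles with the same apex meet only there. They form a sheaf with $a=b$, so their number is bounded.

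\emph{There are long chains with small gaps.} Let $h$ be least such that the discs of height $h$ have unbounded size over $\GG$. Let $w_1$ bound the sizes of the discs of smaller height. Take $t$ of height $h$ with $\Delta_t$ large, and let $\Theta$ be the subtree formed by $t$ and its descendants of height $h$. Every triangle of $\Delta_t$ outside $\Theta$ lies in a disc of size at most $w_1$ hanging from a node of $\Theta$. Hence $\Theta$ has at least $|\Delta_t|/(2w_1+1)$ nodes.

For each $s\in\Theta$, the cycle $C_s$ shares an edge with $C_t$. Otherwise, by~\eqref{eq:nested}, we could add $C_t$ to the $h$ cycles witnessing the height of $s$, giving $h(t)>h$. The discs of distinct leaves of $\Theta$ have no common triangle, so they use distinct edges of $C_t$. Thus $\Theta$ has at most $2\rho+1$ leaves. Being large, it contains a long downward path on which it does not branch. Along this path, consecutive discs differ by at most $w_1+1$ triangles.

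\emph{A chain gives a sheaf.} We now have arbitrarily long sequences of such nested cycles. Give each interval of a sequence the number of vertices common to its first and last cycle. By~\eqref{eq:nested}, Observation~\ref{obs:thin} applies. Keep every $L$-th cycle of the intervals it provides. We obtain arbitrarily long sequences in which consecutive discs differ by at most $w=L(w_1+1)$ triangles and any two cycles have the same intersection $X$. Since heights are bounded, in a long sequence $X$ contains an edge. So $X$ is a path with ends $a\ne b$. Deleting its edges and inner vertices from the cycles leaves the required sheaf.
\end{proof}

\begin{theorem}\label{thm:tiles}
There are $w$ and $k$ such that $\GG$ has arbitrarily long necklaces, or arbitrarily long weakly breadth-uniform shelled sashes of breadth $k$, in which every tile has at most $w$ edges and does not contain the unbounded face.
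\end{theorem}
\begin{proof}
By Lemma~\ref{lem:chain}, $\GG$ has arbitrarily long clean sheaves with lenses of bounded size.

Suppose first that they have arbitrarily long subsheaves with disjoint sides. Lemma~\ref{lem:rungs} gives arbitrarily long shelled sashes with tiles of bounded size, and hence of bounded breadth. Apply Observation~\ref{obs:thin} to their sequences of rungs, with breadth as the value, and keep every $L$-th rung. The resulting sashes and all their tiles have breadth $k$, and the tiles still have bounded size.

Otherwise there is $L\ge 8$ such that the sides of every subsheaf with $L$ lenses meet. Then the poles $a,b$ of a long sheaf are distinct faces, and the sides of such a subsheaf share a vertex of $H$ or the midpoint of an edge of $H$. In the latter case, after adding one lens at each end, they share the ends of that edge. So any $L+2$ consecutive lenses contain a path $avb$ of $B$ with $v\in V(G)$. Split the lenses into blocks of $L+2$ and choose such a path in every second block. The vertices $v$ define a necklace, and each of its tiles lies in three consecutive blocks.
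\end{proof}

\section{Deleting and inserting tiles}\label{sec:surgery}

Write a graph with a strip or necklace $S$ as $K\cup S$, where $K$ is what remains after deleting all of $S$ except its two end rungs. If $S'$ has end rungs of the same lengths, then $K\cup S'$ denotes the graph with $S$ replaced by $S'$. Putting $S'$ in the place of $S$ turns the given drawing into the \emph{natural} drawing of $K\cup S'$, which has the same number of crossings. In Lemmas~\ref{lem:reroute} and~\ref{lem:word}, $K$ may be any graph meeting $S$ and $S'$ exactly in the end rungs.

\subsection{Rerouting a minimum cut}

\begin{lemma}\label{lem:reroute}
Let $K\cup S$ be drawn with $N$ crossings. Then $K\cup S'$ has a drawing with at most $N$ crossings in each of the following cases.
\begin{enumerate}[(a)]
\item The end rungs are vertices $v$ and $v'$, the graph $S'$ has a plane drawing with $v$ and $v'$ on a common face, and $\lambda(S')\le\lambda(S)$.
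\item The strips $S$ and $S'$ both begin and end with a tile of type $T$, and $\lambda(S)=\lambda(T)$. The first and last tile of $S$ coincide or are disjoint outside $U$, and they are flat with the same sign.
\end{enumerate}
In case (b), the flat tiles contained in $K$ stay flat and keep their signs.
\end{lemma}
\begin{proof}
In (b), if $S$ is a single tile, draw $S'$ in its disc. Otherwise let $D$ and $D'$ be the discs of the first and last tile. In both cases put $p=\lambda(S)$ and $q=\lambda(S')$, and note that $q\le p$.

Let $N'$ be the number of crossings between $S$ and $K$. If $p>0$, one of $p$ edge-disjoint paths across $S-U$ crosses $K$ at most $N'/p$ times. Its drawing contains a simple arc $\gamma$ with no vertex of $K$ in its interior. In (a) we take $\gamma$ from $v$ to $v'$. In (b) we take it from the right rung of $D$ to the left rung of $D'$, and otherwise outside these discs. Erase $S$ except for its end rungs. In (a), let $D$ and $D'$ be small discs that meet $K$ only in $v$ and $v'$ and cover the two ends of $\gamma$, and shorten $\gamma$ to run between them.

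Take $S'$ drawn in a disc with the end rungs on the boundary. By Menger's theorem and planar duality, some arc from the bottom to the top of this disc separates the end rungs, crosses $q$ edges once each, and otherwise meets $S'$ only in $U$. Cut along it. Draw the left piece in $D$ and the right piece in $D'$, keeping the end rungs in place and lining up the $q$ cut edges next to the ends of $\gamma$. Then rejoin these edges by parallel curves along $\gamma$. Their orders agree: in (a) because we may reflect one piece, and in (b) because the signs are equal. We have removed at least $N'$ crossings and added at most $qN'/p\le N'$. If $p=0$, there is nothing to rejoin and $\gamma$ is not needed. Finally, $\gamma$ avoids the discs of the flat tiles in $K$, so they are undisturbed.
\end{proof}

\subsection{Necklaces}

\begin{lemma}\label{lem:neck}
Let $S$ be a necklace in a critical drawing of $G=K\cup S$, and let $S'$ be any nonempty concatenation of copies of its tiles. Then the natural drawing of $K\cup S'$ is critical.
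\end{lemma}
\begin{proof}
The graph $K$ and the tiles are connected, and none of them has a cut vertex once its two ends are joined by an edge. So the cyclic arrangement $K\cup S'$ is $2$-connected.

By Lemma~\ref{lem:reroute}(a), the crossing number of $K$ together with a planar two-ended piece depends only on the breadth of the piece. Let $p=\lambda(S)$, which is the least breadth of a tile. As $G$ is critical, $\lambda(S-e)=p-1$ for each edge $e$ of $S$. Hence each tile has breadth $p$, and deleting any of its edges lowers this to $p-1$. The same is then true of $S'$. It follows that $\crg(K\cup S')=c_0$, and that $\crg(K\cup(S'-e'))=\crg(G-e)<c$ for all $e'\in E(S')$ and $e\in E(S)$. For $e\in E(K)$, apply Lemma~\ref{lem:reroute}(a) with $K-e$ in place of $K$.
\end{proof}

\subsection{Shelled sashes}

We now use words whose \emph{letters} are nonempty sequences of tile types. For a tile type $T$ and a word $\xi=t_1\dots t_r$, possibly empty, let $S_T(\xi)$ be the strip $Tt_1Tt_2\dots t_rT$. The $r+1$ copies of $T$ shown here are \emph{marked}. We consider only words for which adjacent tiles fit together.

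\begin{lemma}[replacement rule]\label{lem:word}
Let $\lambda(S_T(\xi))=\lambda(T)$, and let $K\cup S_T(\xi)$ be drawn with all marked tiles flat. If every letter of $\xi$ occurs in $\xi'$, then $K\cup S_T(\xi')$ has a drawing with no more crossings, in which the flat tiles contained in $K$ stay flat.
\end{lemma}
\begin{proof}
If the first and last marked tile have the same sign, use Lemma~\ref{lem:reroute}(b). Otherwise let $t$ be the letter at which the sign first changes, and write $\xi=\pi t\sigma$ accordingly. Each of the substrips $S_T(\pi)$ and $S_T(\sigma)$ has breadth $\lambda(T)$, and has end tiles of equal sign. Since $t$ occurs in $\xi'$, we can write $\xi'=\pi't\sigma'$. By Lemma~\ref{lem:reroute}(b), replace $\pi$ by $\pi'$ and then $\sigma$ by $\sigma'$.
\end{proof}

\begin{lemma}\label{lem:shelled}
Let $A$ be a strip with at least $\max(k,8c_0)$ rungs, let $x,y,z$ be letters, and let $\alpha$ and $\omega$ have at least two tiles each. Consider the strips
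\begin{align}
&\alpha\,AxAyA\,z\,AxAyA\,\omega, \label{eq:short}\\
&\alpha\,AxAyAxA\,z\,AxAyA\,\omega. \label{eq:long}
\end{align}
Suppose one of them is a weakly breadth-uniform shelled sash of breadth $k$ in a critical drawing. Replace it by the other. Then the natural drawing is critical, and the new strip is again a weakly breadth-uniform shelled sash of breadth $k$.
\end{lemma}
\begin{proof}
Let $G$ be the given graph and $G'$ the new one. Let $\xi$ and $\xi'$ be their words between the copies of $A$, so that $\{\xi,\xi'\}=\{xyzxy,\,xyxzxy\}$. By copies of $A$ we mean only those displayed in \eqref{eq:short} and~\eqref{eq:long}. The new strip is $2$-connected, being glued from $2$-connected tiles along rungs with at least two vertices. Hence $G'$ is $2$-connected. The new strip is a shelled sash, since nothing has changed outside it.

\emph{Breadth.} Every tile of the new strip has breadth $k$. Delete $U$ and fewer than $k$ edges from this strip. Each copy of $A$ still has a rung that lost no edge. The substrips $\alpha A$, $AxA$, $AyA$, $AzA$ and $A\omega$ all occur in the old strip, so they have breadth $k$. Therefore these surviving rungs remain connected to one another and to both end rungs. By Menger's theorem the new strip has breadth $k$.

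\emph{Marking tiles.} The two \emph{halves} of $A$ are the substrips spanned by its first $4c_0$ rungs and by its last $4c_0$ rungs. They are edge-disjoint, and each contains $2c_0$ edge-disjoint tiles. Fix a half $A^\circ$. Consider a drawing with fewer than $c_0$ crossings of $G$ or $G'$, possibly after deleting an edge that lies in no copy of $A^\circ$. At most $2c_0-2$ edges are crossed, so some tile $T$ of $A^\circ$ is uncrossed in every copy of $A$. By Lemma~\ref{lem:flat} we may assume that all these copies of $T$ are flat. Write $A=A'TA''$ and read each letter $t$ as $A''tA'$. Then these copies are the marked tiles of $S_T(\xi)$ or $S_T(\xi')$. Lemma~\ref{lem:word} applies to the part between any two of them, provided that it does not contain the deleted edge.

\emph{Crossing number.} The natural drawing gives $\crg(G')\le c_0$. Suppose $G'$ had a drawing with fewer crossings. As $\xi$ and $\xi'$ have the same letters, marking tiles and applying Lemma~\ref{lem:word} would give such a drawing of $G$. So $\crg(G')=c_0$.

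\emph{Criticality.} Let $e'\in E(G')$, and choose the half $A^\circ$ so that no copy of it contains $e'$. If $e'$ does not lie between two copies of $A^\circ$, then it is also an edge of $G$. Take a drawing of $G-e'$ with fewer than $c$ crossings, mark tiles, and replace $\xi$ by $\xi'$. This gives $\crg(G'-e')<c$.

Otherwise $e'$ lies between two consecutive copies of $A^\circ$. These enclose one occurrence of a letter $t$, say $\xi'=\pi't\sigma'$. We claim that we can write $\xi=\pi t\sigma$ so that every letter of $\pi$ occurs in $\pi'$ and every letter of $\sigma$ occurs in $\sigma'$. The two words are $xy\cdot zxy$ and $xy\cdot x\cdot zxy$, and the extra $x$ has another $x$ on each side. So at every other position, the letters before and the letters after form the same sets in both words. For the extra $x$ itself we have $\pi'=xy$ and $\sigma'=zxy$, and we take $\pi$ empty and $\sigma=yzxy$. This proves the claim.

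Let $e$ be the edge of $G$ that corresponds to $e'$ at this occurrence of $t$ in $\xi$. Take a drawing of $G-e$ with fewer than $c$ crossings and mark tiles. By Lemma~\ref{lem:word}, replace $\pi$ by $\pi'$ and then $\sigma$ by $\sigma'$. The result is a drawing of $G'-e'$ with fewer than $c$ crossings.
\end{proof}

\section{The structure theorem}\label{sec:main}

The next definition depends on a fixed integer $m_0$.

\begin{definition}[nothing-new expansion]\label{def:exp}
A \emph{nothing-new expansion} of a critical drawing is the graph, with its natural drawing, obtained by one of the following operations.
\begin{itemize}
\item In a necklace, split an inner vertex $v_i$ into a left and a right vertex, and insert a copy of one of the tiles between them.
\item In a weakly breadth-uniform shelled sash of breadth $k$ and of the form~\eqref{eq:short}, replace the third copy of $A$ by $AxA$, which gives~\eqref{eq:long}. Here $A$ has exactly $\max(k,m_0)$ rungs, $x,y,z$ are nonempty, and $\alpha,\omega$ have at least two tiles each.
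\end{itemize}
The \emph{magnitude} of the expansion is the number of vertices of the necklace or sash to which it is applied.
\end{definition}

In the language of~\cite{DHM}, the form~\eqref{eq:short} is a nested $(2,3)$-repetition of order $\max(k,m_0)$. Their Definition~5.1 is the case $m_0=8f(c)$, where $f(c)$ is an upper bound on the crossing number of $c$-crossing-critical graphs. If $f(c)\ge c_0$, the theorem below covers this value. If $f(c)<c_0$, there are no $(c,c_0)$-crossing-critical graphs, and both (i) and (ii) are false. So their Theorem~5.4 is a special case of the following.

\begin{theorem}\label{thm:main}
For all positive integers $c\le c_0$ and $m_0\ge8c_0$ there is $n$ such that the following are equivalent for every $2$-connected graph $G$ and every drawing $\Gamma$ of $G$ in the plane.
\begin{enumerate}[(i)]
\item $G$ is $(c,c_0)$-crossing-critical and $\Gamma$ has $c_0$ crossings.
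\item There is a sequence $(G_0,\Gamma_0),\dots,(G_l,\Gamma_l)=(G,\Gamma)$ in which $G_0$ is a $2$-connected $(c,c_0)$-crossing-critical graph with at most $n$ vertices, $\Gamma_0$ has $c_0$ crossings, and each later pair is a nothing-new expansion of the previous one, of magnitude at most $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
For any $n$, Lemmas~\ref{lem:neck} and~\ref{lem:shelled} show that (ii) implies (i).

Suppose the converse fails for every $n$, and let $(M_n,\Sigma_n)$ be a counterexample for $n$ with the fewest vertices. It is a critical drawing with more than $n$ vertices. Since expansions add vertices, it is not an expansion of magnitude at most $n$ of any critical drawing. Apply Theorem~\ref{thm:tiles} to the class of all $(M_n,\Sigma_n)$. The tiles it provides have finitely many types. Also, necklaces or sashes of any fixed length occur for infinitely many $n$, as each graph is finite. It therefore suffices to find a fixed length such that a drawing containing one of these necklaces or sashes of that length is an expansion, within it, of a critical drawing. The magnitude is then bounded independently of $n$, a contradiction for large $n$.

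A long enough necklace has tiles $T_i$ and $T_j$ of the same type, where $i<j$ and $T_j$ is not last. Contract $T_j$ to a vertex. By Lemma~\ref{lem:neck} the result is a critical drawing, and inserting a copy of $T_i$ at that vertex restores the original.

For sashes we use Zimin's pigeonhole argument~\cite{Zimin}. Over a finite alphabet, every long enough word contains two equal factors of any prescribed length, separated by at least one symbol. Thus every long enough word contains a factor $AxA$, where $A$ has exactly $\max(k,m_0)$ rungs. Two equal factors that are long enough for this give a factor $AxA\,y\,AxA$. Two equal factors that are long enough for that give
\[
AxAyAxA\;z\;AxAyAxA .
\]
Hence a sash of a suitable fixed length contains a subsash of the form~\eqref{eq:long}, which is again weakly breadth-uniform of breadth $k$. Replace it by~\eqref{eq:short}. By Lemma~\ref{lem:shelled} we obtain a critical drawing in which \eqref{eq:short} is a weakly breadth-uniform shelled sash of breadth $k$. Expanding this sash restores the original.

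In both cases the tiles avoid the unbounded face, so the original is restored as a drawing in the plane and not only on the sphere.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have proved both directions of the structure theorem from Theorem~\ref{thm:nest}, Menger's theorem and elementary plane topology. As the proof is by contradiction, it gives no explicit value of $n$; the theorem asserts only that one exists. The passage to graphs that are not $2$-connected and the enumeration algorithm of~\cite{DHM} can be derived from Theorem~\ref{thm:main} exactly as they are there. We have not reproved the auxiliary theorem of~\cite{DHM} on arbitrary plane graphs of bounded path-width, since the argument no longer needs it.

\end{document}
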